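\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem*{T1}{Theorem~\ref{segments}}
\newtheorem*{T2}{Theorem~\ref{disks}}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\m}{\underline{m}}
\newcommand{\rspin}{r_{\mathrm{spin}}}
\newcommand{\rcrit}{r_{\mathrm{crit}}}
\newcommand{\blfootnote}[1]{\begingroup\renewcommand{\thefootnote}{}\footnotetext{#1}\endgroup}

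\newcommand{\segtext}{For every $n\ge1$,
\[
\tfrac12\, n^{-1/3}\le \rspin(n)\le \rcrit(n)\le 10\, n^{-1/3}.
\]}
\newcommand{\disktext}{For every type $\m$,
\[
\frac{1}{1500\,\|\m\|_*}\le r_{\max}(\m)\le\frac{6}{\|\m\|_*}.
\]
At the radius on the left, some ordered forest of type $\m$ spins independently.}

\title{Kakeya's needle and the space needed to spin segments and disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alpert conjectured that $n$ disjoint segments can spin independently in the unit disk only if their length is $O(n^{-1/2})$, and it was not known whether the length must even tend to zero.
We prove that the threshold has order $n^{-1/3}$.
We also determine, up to a constant factor, the radius at which the cohomology classes of forests with components of sizes $m_1\ge m_2\ge\cdots$ all vanish on the configuration space of hard disks: it is $1/\max_j m_j\sqrt j$.
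This disproves Alpert's companion conjecture for disks in general, and proves it when the components have comparable sizes.
\end{abstract}

\section{Introduction}

\blfootnote{\textbf{2020 Mathematics Subject Classification:} 55R80, 52C15, 52A10.}
\blfootnote{\textbf{Keywords and phrases:} Configuration space of segments, hard disks, Kakeya needle, right-most cover, nested convex polygons.}

In 1917 Kakeya asked for the smallest region of the plane in which a needle can be turned around \cite{Kakeya}.
P\'al proved that an equilateral triangle is best among convex regions \cite{Pal}, while Besicovitch showed that without convexity the area can be as small as one likes \cite{Besicovitch}.
A hundred years after Kakeya, Alpert asked what happens when many needles have to share one region \cite{Alpert}.
Let $D^2$ be the closed unit disk.
The \emph{ordered configuration space of $n$ segments of length $r$} is
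\[
\Seg_{n,r}:=\big\{(S_1,\dots,S_n)\ \big|\ \text{the $S_i$ are pairwise disjoint closed oriented segments of length $r$ in $D^2$}\big\}.
\]
Recording the direction of each segment gives the \emph{angle map} $\alpha_n:\Seg_{n,r}\to(S^1)^n$, and the segments \emph{spin independently} if $\alpha_n$ has a continuous section.
One can picture a panel of $n$ dials, wired so that the $i$-th needle always points the same way as the $i$-th dial and no two needles ever touch.

\begin{question}\label{needle question}
What is the supremum $\rspin(n)$ of the lengths at which $n$ segments can spin independently in the unit disk?
\end{question}

Alpert found that $\rspin(2)=1.6$, and observed that giving each needle a disk of its own yields a lower bound of order $n^{-1/2}$ \cite[Proposition 11]{Alpert}.
Upper bounds are harder to come by, because needles have no area: if $r<1$, then $\alpha_n$ is onto for every $n$.
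She proved that $\lim_{n}\rspin(n)<1$ \cite[Theorem 12]{Alpert}, and left open whether the limit is $0$.

Question \ref{needle question} has a cohomological version.
Let $\Theta_n\in H^n(\Seg_{n,r};\Z)$ be the pullback under $\alpha_n$ of the fundamental class of the torus, and let $\rcrit(n)$ be the supremum of the $r$ for which $\Theta_n\ne0$.
A section forces $\Theta_n\neq 0$, so $\rspin(n)\le\rcrit(n)$.

There is also a version for disks.
Let $\Conf_n$ be the ordered configuration space of $n$ points in $D^2$, and let $\Conf_{n,r}$ be the subspace of centers of $n$ disjoint open disks of radius $r$ contained in $D^2$.
A directed graph $G$ on $\{1,\dots,n\}$ has an angle map $\alpha_G:\Conf_n\to(S^1)^{E(G)}$, which records for each edge $i\to j$ the direction from point $i$ to point $j$.
We write $\Theta_G$ for the pullback of the fundamental class, and we say that $G$ \emph{spins independently} at radius $r$ if the restriction of $\alpha_G$ to $\Conf_{n,r}$ has a continuous section.

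The graph $G$ is an \emph{ordered forest} if every edge $i\to j$ has $i<j$ and every vertex has at most one incoming edge.
The classes of ordered forests form a basis for $H^*(\Conf_n;\Z)$; see Proposition \ref{arnold}.
The \emph{type} of $G$ is the list $\m=(m_1\ge\dots\ge m_k)$ of the numbers of vertices in its components, and $H^{\m}$ is the span of the classes of ordered forests of type $\m$.
We allow parts equal to $1$; the types in \cite{Alpert} are those with no such parts.

\begin{question}\label{disk question}
What is the supremum $r_{\max}(\m)$ of the radii at which the restriction $H^{\m}\to H^*(\Conf_{n,r};\Z)$ is non-zero?
\end{question}

We answer both questions up to absolute constants.
To state the second answer, set
\[
\|\m\|_*:=\max_{1\le j\le k} m_j\sqrt j\qquad\text{and}\qquad \|\m\|_2:=\Big(\sum_{j=1}^k m_j^2\Big)^{1/2}.
\]

\begin{thm}\label{segments}
\segtext
\end{thm}

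\begin{remark}
Equivalently, the number of unit needles that can spin independently in a disk of large radius $R$ has order $R^3$.
The area needed per needle therefore tends to zero, even though the diameter of the disk must tend to infinity.
\end{remark}

\begin{thm}\label{disks}
\disktext
\end{thm}

These theorems settle the following two conjectures, which Alpert singled out as the most ambitious problems of her paper \cite[Section 8]{Alpert}.

\begin{conj}\label{alpert conj}
(Alpert \cite[Conjectures 6 and 4]{Alpert})
There is a constant $C$ such that
\begin{enumerate}
\item $\rcrit(n)\le Cn^{-1/2}$ for all $n$, and
\item $r_{\max}(\m)\le C/\|\m\|_2$ for all $\m$.
\end{enumerate}
\end{conj}

By Theorem \ref{segments}, the first statement fails by a power of $n$.
The second fails too, but only narrowly.

\begin{cor}\label{log gap}
Every type with $k$ parts satisfies $r_{\max}(\m)\le 6\sqrt{1+\ln k}\,/\|\m\|_2$, and for every $k$ there is a type with $k$ parts, all at least $3$, for which
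\[
r_{\max}(\m)\ge\frac{\sqrt{\ln k}}{2000\,\|\m\|_2}.
\]
If $m_1\le\Lambda m_k$, then $r_{\max}(\m)\le6\Lambda/\|\m\|_2$.
\end{cor}

\subsection{Vanishing Patterns in Configuration Spaces}

As the radius grows, more and more of $H^*(\Conf_n)$ restricts to zero on $\Conf_{n,r}$.
Alpert proved that $r_{\max}(\m)$ is at most a constant times $\min\{1/m_1,1/\sqrt n\}$, since the largest component must fit along a line and the disks must fit in the container.
She asked for any stronger bound \cite[Question 5]{Alpert}, and we know of no later improvement to this bound or to her bounds for segments.
For $m$ components of size $m$, her results place $r_{\max}$ between the orders $m^{-3/2}$ and $m^{-1}$; Theorem \ref{disks} shows that the first is correct.

Theorem \ref{disks} also tells us when an entire cohomological degree disappears.

\begin{cor}\label{degree}
For $0\le j<n$, let $r_{\max}(n,j)$ be the supremum of the radii at which $H^j(\Conf_n)\to H^j(\Conf_{n,r})$ is non-zero.
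Then
\[
\frac{\sqrt{n-j}}{3000\,n}\le r_{\max}(n,j)\le\frac{12\sqrt{n-j}}{n}.
\]
\end{cor}

One can also ask for the radius $r_{\min}(\m)$ at which the first non-zero class of $H^{\m}$ dies.
Alpert showed that $r_{\min}(\m)$ is at least a constant times $1/\|\m\|_2$ \cite[Theorem 9]{Alpert}, and conjectured that $r_{\max}(\m)/r_{\min}(\m)$ is bounded \cite[Conjecture 2]{Alpert}.
Corollary \ref{log gap} proves this for parts of comparable size, and in general up to a factor of $\sqrt{1+\ln k}$.
We do not settle that conjecture in full.

\subsection{Hard Particle Configuration Spaces}

Questions of Diaconis \cite{Diaconis} prompted much of the recent work on the topology of hard disks.
Carlsson, Gorham, Kahle, and Mason computed small cases \cite{CGKM}, and Baryshnikov, Bubenik, and Kahle developed a Morse theory that locates the radii at which the topology can change \cite{BBK}.
In an infinite strip, Alpert, Kahle, and MacPherson found a cellular model \cite{AKMstrip}, which Alpert and Manin used to follow the homology as the width varies \cite{AM}.
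A strip has room for any number of clusters side by side, so the competition for space in Questions \ref{needle question} and \ref{disk question} does not arise there.
That competition is present for hard squares in a rectangle \cite{ABKMS,AKMsquares}.

Parts of our argument resemble the method by which Gonz\'alez, Kahle, and Wawrykow prove homological stability for hard squares as the rectangle grows \cite{GKW}.
They sort configurations according to which squares are right-most.
These squares form a column whose length is limited by the container, and peeling off the column sets up an induction on the amount of space.
They feed this cover into a Mayer--Vietoris spectral sequence to show that homology stabilizes.
We follow a single class at a time, using explicit homotopies and sections.
We also let the meaning of ``right'' and the shape of the remaining container vary.

Several ingredients have precedents.
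Holding one needle against the wall while another spins in the space that remains is Alpert's construction for two segments; we replace her leftover disk by a polygon that depends on all $n$ directions.
Proposition \ref{acyclic} is a classical fact about translating convex sets \cite{GY}.
The energy argument in Lemma \ref{nested} is modeled on the one by which Paterson, Peres, Thorup, Winkler, and Zwick bound the overhang of $n$ stacked blocks by $O(n^{1/3})$ \cite{overhang}, and we do not claim that the inequality in that lemma is new.
The idea of bending parallel lines toward a sparse skeleton comes from Guth's work on sweepouts \cite{Guth}.
Nested orbits that carry extra particles along appear for squares in \cite{ABKMS,AKMsquares}.

\subsection{Outline}

Section \ref{prelim} collects the facts that we need about angle maps and convex polygons.
In Section \ref{covers} we study right-most objects in our two settings.
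For segments, repeated peeling gives a continuous notion of depth.
For disks, we bend the columns so that they crowd onto a few lines.

Section \ref{segment section} proves Theorem \ref{segments}.
The upper bound comes from tilting the segments back and forth according to their depth.
The lower bound comes from a linear program for nested polygons, whose dual is controlled by Lemma \ref{nested}.
Section \ref{disk section} proves Theorem \ref{disks} and its corollaries.
There the upper bound counts the disks on the bent columns, and the lower bound uses a self-similar family of rotating disks.

\section{Segment and Disk Configuration Space}\label{prelim}

We will often rescale, fixing the size of the particles and placing them in the closed disk $D_R$ of radius $R$ about the origin.
This has no effect on the angle maps.
We begin with the basis mentioned in the introduction.

\begin{prop}\label{arnold}
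(Arnol'd \cite{Arnold}; see \cite[Theorem 4]{Alpert})
The classes $\Theta_G$, where $G$ ranges over the ordered forests on $\{1,\dots,n\}$, form a basis for $H^*(\Conf_n;\Z)$.
\end{prop}

Both of our upper bounds rest on the next observation.

\begin{prop}\label{onto}
If $\alpha:X\to(S^1)^N$ pulls the fundamental class back to a non-zero class, then every map homotopic to $\alpha$ is onto.
\end{prop}

\begin{proof}
The complement of a point in $(S^1)^N$ has no cohomology in degree $N$.
\end{proof}

We measure the direction of a segment by its clockwise angle from the upward vertical, an element of $\R/2\pi\Z$.
A configuration is \emph{upright} if all of its angles lie in $[-\frac\pi4,\frac\pi4]$.
The upright configurations form a closed subspace $E\subset\Seg_{n,r}$.
When $\Theta_n\ne0$, any continuous rule for tilting the segments is obeyed by some upright configuration.

\begin{prop}\label{coincidence}
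If $\Theta_n\neq0$ on $\Seg_{n,r}$, then for every continuous map $\Phi:E\to[-\frac\pi4,\frac\pi4]^n$ there is a configuration $\mathbf c\in E$ with $\alpha_n(\mathbf c)=\Phi(\mathbf c)$.
\end{prop}

\begin{proof}
By the Tietze theorem, $\Phi$ extends to a map $\tilde\Phi:\Seg_{n,r}\to[-\frac\pi4,\frac\pi4]^n$.
The maps $\alpha_n-\lambda\tilde\Phi$, for $0\le\lambda\le1$, form a homotopy of maps to the torus.
By Proposition \ref{onto}, the map $\alpha_n-\tilde\Phi$ takes the value $0$, and a configuration at which it does so is upright.
\end{proof}

\subsection{Convex Polygons}\label{polygons}

Our polygons are convex and may degenerate to a segment or a point; a segment has two sides.
We write $u^\perp$ for the counterclockwise rotation of $u$ by a right angle, and we read inequalities between vectors entry by entry.

Let $\nu_1,\dots,\nu_N$ be distinct unit vectors in counterclockwise order, indexed modulo $N$, and suppose that the angle $\gamma_k$ from $\nu_k$ to $\nu_{k+1}$ is less than $\pi$ for every $k$.
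For $g\in\R^N$, set
\[
K(g):=\{z\in\R^2\mid z\cdot\nu_k\le g_k\text{ for all }k\}
\qquad\text{and}\qquad
(Lg)_k:=\frac{g_{k+1}-g_k\cos\gamma_k}{\sin\gamma_k}+\frac{g_{k-1}-g_k\cos\gamma_{k-1}}{\sin\gamma_{k-1}}.
\]
The matrix $L$ is symmetric, since its $(k,k+1)$- and $(k+1,k)$-entries both equal $1/\sin\gamma_k$.
The following fact is standard.

\begin{prop}\label{support numbers}
If $Lg\ge0$, then $K(g)$ is a non-empty polygon, the maximum of $z\cdot\nu_k$ on $K(g)$ is $g_k$, and the side of $K(g)$ with outer normal $\nu_k$ has length $(Lg)_k$.
In particular, the perimeter of $K(g)$ is $\sum_k(Lg)_k$.
\end{prop}

\begin{proof}
Let $p_k$ be the common point of the lines $z\cdot\nu_k=g_k$ and $z\cdot\nu_{k+1}=g_{k+1}$.
Solving these equations gives $p_k-p_{k-1}=(Lg)_k\,\nu_k^\perp$.
The edge directions of the closed path $p_1,\dots,p_N$ thus turn once around the circle, so the path bounds a convex polygon on which $z\cdot\nu_k$ is greatest along $[p_{k-1},p_k]$.
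This polygon lies in $K(g)$.
Conversely, every vector $u$ is a non-negative combination of some $\nu_k$ and $\nu_{k+1}$, so $z\cdot u\le p_k\cdot u$ for all $z\in K(g)$.
Hence $K(g)$ lies in the convex hull of the $p_k$.
\end{proof}

The \emph{support function} of a polygon $K$ is the Lipschitz function
\[
H(\omega):=\max_{z\in K}z\cdot(\cos\omega,\sin\omega)
\]
on $\R/2\pi\Z$.
As a distribution, $H+H''$ is the non-negative measure that places the length of each side at its outer normal.
Integrating, we see that $\int H$ is the perimeter of $K$.
See \cite{Schneider} for more on these notions.

\section{Our Right-Most Covers}\label{covers}

\subsection{The Right-Most Cover: An Overview}

In \cite[Sections 2 and 3]{GKW}, the configuration space of unit squares in a rectangle is covered by the sets on which a given square is right-most.
Two properties of that cover have analogues here.
First, squares that are right-most at the same time lie in a column, so the container limits their number.
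Second, deleting a full right-most column leaves a configuration in a smaller container, where the process can be repeated.
We now turn to segments and disks.

\subsection{Peeling Segments}\label{peeling}

In this subsection the segments have length $6$ and lie in $D_R$, where $R=6/r\ge3$, and all configurations are upright.
We write $y_i$ for the height of the center of segment $i$, and $s_i\in[-1,1]$ for the tangent of its angle, that is, its slope $dx/dy$.
Since $3>2\sqrt2$, segment $i$ meets every horizontal line whose height lies in $[y_i-2,y_i+2]$.

We say that $i$ \emph{shields} $j$ if some horizontal line meets both segments, with $i$ on the right.
As the segments are disjoint, $i$ is then on the right along every horizontal line that meets both.

\begin{prop}\label{acyclic}
The shielding relation has no cycles.
\end{prop}

\begin{proof}
There are no cycles of length $1$ or $2$.
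In a shortest cycle, let $j$ be a segment whose top endpoint is lowest, and let $i$ and $k$ be its neighbors, so that $i$ shields $j$ and $j$ shields $k$.
Each of $i$ and $k$ shares a height with $j$ and reaches at least as high as $j$ does.
Thus all three meet the horizontal line through the top of $j$, and $i$ shields $k$.
Omitting $j$ gives a shorter cycle, a contradiction.
\end{proof}

Call a segment \emph{right-most} if nothing shields it.
By Proposition \ref{acyclic}, the sets on which a given segment is right-most cover $E$.
Segments that are right-most at the same time occupy disjoint ranges of heights, so there are at most $R/2$ of them.
If we repeatedly delete all right-most segments, it therefore takes at least $2n/R$ rounds to empty the disk.
The round in which a given segment is deleted does not vary continuously, so we build a continuous substitute.

\begin{defn}
A \emph{chain} is a sequence $i_0,\dots,i_k$, with $k\ge0$, in which $i_{l-1}$ shields $i_l$ and $|y_{i_l}-y_{i_{l-1}}|<2$ for $1\le l\le k$.
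Its \emph{weight} is
\[
k-n\sum_{l=1}^k\max\big\{0,\,|y_{i_l}-y_{i_{l-1}}|-1\big\}.
\]
The \emph{depth} $d_j$ of segment $j$ is the greatest weight of a chain ending at $j$.
\end{defn}

By Proposition \ref{acyclic}, the terms of a chain are distinct, so $k\le n-1$.
Chains with one term have weight $0$, so $d_j\ge0$.

\begin{prop}\label{depth}
The functions $d_j:E\to\R$ are continuous.
Every upright configuration contains a chain $i_0,\dots,i_k$ such that
\[
d_{i_0}=0,\qquad d_{i_l}\le d_{i_{l-1}}+1\ \text{ for }1\le l\le k,\qquad\text{and}\qquad d_{i_k}\ge\frac{n}{2R}-1.
\]
\end{prop}

\begin{proof}
Fix $\mathbf c\in E$.
If $|y_i-y_j|<2$ at $\mathbf c$, then one of $i$ and $j$ shields the other, and both of these facts persist near $\mathbf c$.
So in a small neighborhood of $\mathbf c$, every chain of $\mathbf c$ remains a chain, and any other chain has two consecutive terms whose heights differ by at least $2-\frac1n$.
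A chain of the latter kind has weight at most $(n-1)-n(1-\frac1n)=0$, and can be ignored.
Near $\mathbf c$, then, $d_j$ is the maximum of a fixed finite family of continuous functions.

The heights $y_i$ lie in $[-R+2,R-2]$, which is covered by at most $2R$ intervals of length $1$.
One of these intervals contains at least $n/2R$ of the heights.
The corresponding segments meet a common horizontal line, and read from right to left they form a chain of weight at least $\frac n{2R}-1$.

Finally, take a chain of greatest weight among all chains.
Each initial part $i_0,\dots,i_l$ has weight exactly $d_{i_l}$, since otherwise we could replace it by a heavier chain ending at $i_l$.
Each step adds at most $1$ to the weight, and the three conditions follow.
\end{proof}

Although the segments have no area, a change of slope along a chain does use up area.

\begin{prop}\label{area}
Every chain $i_0,\dots,i_k$ satisfies $\sum_{l=1}^k|s_{i_l}-s_{i_{l-1}}|\le\frac\pi2R^2$.
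\end{prop}

\begin{proof}
Let $J_l$ be the interval of heights of length $2$ centered at $\frac12(y_{i_{l-1}}+y_{i_l})$.
Both $i_{l-1}$ and $i_l$ meet every height in $J_l$.
Let $Q_l\subset D_R$ be the open trapezoid between them over $J_l$.
Its width is a positive affine function on $J_l$ with derivative $\pm(s_{i_l}-s_{i_{l-1}})$, so its area is at least $2|s_{i_l}-s_{i_{l-1}}|$.

It remains to see that the $Q_l$ are disjoint.
Suppose that $l<l'$ and $y\in J_l\cap J_{l'}$.
At height $y$, the trapezoid $Q_l$ lies to the right of $i_l$, and $Q_{l'}$ lies to the left of $i_{l'-1}$.
Either $i_l=i_{l'-1}$, or $i_l$ lies to the right of $i_{l'-1}$ at this height, since otherwise $i_{l'-1}$ would shield $i_l$ and close a cycle.
In both cases $Q_l$ and $Q_{l'}$ do not meet at height $y$.
\end{proof}

\subsection{Bending Columns of Disks}\label{bending}

In this subsection the disks have radius $1$ and lie in $D_R$, where $R=1/r$.
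Suppose that $\Theta_G\neq0$ on $\Conf_{n,r}$.
By Proposition \ref{onto}, some configuration has every edge of $G$ pointing straight up.
Each component of $G$ then lies in a column, so
\begin{equation}\label{one column}
m_1\le R.
\end{equation}
Different components may use different columns, so this does not yet make them compete for space.
To force them to do so, we measure how far right a point is by a function $\xi$ other than its first coordinate.

\begin{prop}\label{bent}
For every $\ell>0$ there is a function $\xi:\R^2\to\R$ with the following properties.
\begin{enumerate}
\item If $\Theta_G\neq0$ on $\Conf_{n,r}$, then there is a configuration in $\Conf_{n,r}$ in which $\xi$ is constant on the centers of each component of $G$.
\item In any configuration, each level set of $\xi$ contains at most $\ell$ centers whose first coordinate is at distance at least $1$ from $\ell\Z$.
\end{enumerate}
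\end{prop}

\begin{proof}
Let $V(x)$ be the distance from $x$ to $\ell\Z$.
This function is bounded and Lipschitz, so the equation $\dot x=V(x)$ generates a flow $\varphi_\tau$ of increasing homeomorphisms of $\R$.
Set $\xi(x,y):=\varphi_{-y}(x)$.

The maps $F_\lambda(x,y):=(\varphi_{-\lambda y}(x),y)$, for $0\le\lambda\le1$, form an isotopy of the plane from the identity to $(\xi,y)$.
Applying $F_\lambda$ to all centers and then recording the directions of the edges of $G$ gives a homotopy that starts at the restriction of $\alpha_G$.
By Proposition \ref{onto}, there is a configuration whose image under $F_1$ has every edge pointing straight up.
The two ends of each edge then have the same value of $\xi$, which proves the first property.

A level set of $\xi$ is a solution curve of $dx/dy=V(x)$.
Either it is one of the lines $x=a$ with $a\in\ell\Z$, or it stays between two consecutive such lines, with $x$ increasing.
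The part of it on which $V\ge1$ is empty unless $\ell\ge2$, in which case it is empty or an arc whose first coordinates fill an interval of length $\ell-2$.
Along this arc $dx/dy\ge1$, so two of its points at distance at least $2$ have first coordinates differing by at least $\sqrt2$.
The arc therefore contains at most $\ell-1$ centers.
\end{proof}

\section{Proof of Theorem \ref{segments}}\label{segment section}

We restate the theorem, deduce it from two propositions, and then prove those in turn.
The analytic estimate behind the construction is postponed to the end of the section.

\begin{T1}
\segtext
\end{T1}

\begin{proof}
Proposition \ref{section} gives the first inequality after rescaling.
The second holds because a map with a section is injective on cohomology.
For the third, if $\Theta_n\ne0$ on $\Seg_{n,r}$, then Proposition \ref{obstruction} gives $n<4(6/r)^3=864/r^3$, so $r<10\,n^{-1/3}$.
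\end{proof}

\begin{prop}\label{obstruction}
If $\Theta_n\ne0$ on the configuration space of $n$ segments of length $6$ in $D_R$, then $n<4R^3$.
\end{prop}

\begin{proof}
The space is non-empty, so $R\ge3$.
Choose a continuous function $\beta:\R\to[-1,1]$ that equals $(-1)^a$ on $[2a,2a+1]$ for every integer $a$.
By Proposition \ref{depth}, the map
\[
\Phi:=\tfrac\pi4\big(\beta(d_1),\dots,\beta(d_n)\big)
\]
is continuous on $E$.
By Proposition \ref{coincidence}, there is an upright configuration in which every segment $j$ has angle $\frac\pi4\beta(d_j)$.
In this configuration, $s_j=(-1)^a$ whenever $d_j\in[2a,2a+1]$.

Take the chain $i_0,\dots,i_k$ given by Proposition \ref{depth}, and set $\Delta:=d_{i_k}$.
The depth starts at $0$ and rises by at most $1$ at each step.
So for each integer $a$ with $0\le2a\le\Delta$, the first term of depth at least $2a$ has depth less than $2a+1$, and hence slope $(-1)^a$.
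These terms occur in order of increasing $a$.
By Proposition \ref{area},
\[
\frac{n}{2R}-3\le\Delta-2<2\Big\lfloor\frac\Delta2\Big\rfloor\le\sum_{l=1}^k|s_{i_l}-s_{i_{l-1}}|\le\frac\pi2R^2.
\]
Thus $n<\pi R^3+6R<4R^3$.
\end{proof}

For the lower bound, we work inside a single piece of an iterated right-most cover.
We require segment $t$ to be the right-most of the first $t$ segments, where ``right'' now means the direction of its own normal vector.
For fixed directions, this is a convex condition on the centers.

\begin{prop}\label{section}
In the disk of radius $2n^{1/3}$, $n$ segments of length $1$ can spin independently.
\end{prop}

\begin{proof}
Given unit vectors $\mathbf u=(u_1,\dots,u_n)$ and points $\mathbf z=(z_1,\dots,z_n)$, let $S_t$ be the unit segment with center $z_t$ and direction $u_t^\perp$.
Let $Z(\mathbf u)$ be the set of $\mathbf z$ such that
\[
(z_t-z_s)\cdot u_t>\tfrac12|u_s^\perp\cdot u_t|\quad\text{for all }s<t
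\qquad\text{and}\qquad
\big|z_t\pm\tfrac12u_t^\perp\big|<2n^{1/3}\quad\text{for all }t.
\]
The first condition says that $S_s$ lies strictly on the inner side of the line through $S_t$, so the segments are disjoint.
The second says that they lie in the open disk of radius $2n^{1/3}$.
The set $Z(\mathbf u)$ is convex.

We claim that $Z(\mathbf u)$ is non-empty.
Take the polygons $C_1\subset\dots\subset C_n$ of Proposition \ref{containers}, and let $S_t$ be a unit segment in the side of $C_t$ with outer normal $u_t$.
For $s<t$ we have $S_s\subset C_t$, so the first condition holds with $\ge$ in place of $>$.
Translating each $S_t$ by $\varepsilon t\,u_t$, with $\varepsilon>0$, increases the left side by at least $\varepsilon(t-s)$ and makes the inequality strict.
The second condition holds for small $\varepsilon$, because $\sqrt2\,(n^{1/3}+\frac16)<2n^{1/3}$.

For each fixed $\mathbf z$, the set of $\mathbf u$ with $\mathbf z\in Z(\mathbf u)$ is open in the torus, and by the claim these sets cover the torus.
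Choose a finite subcover, corresponding to $\mathbf z^1,\dots,\mathbf z^b$, and a subordinate partition of unity $\chi_1,\dots,\chi_b$.
By convexity, $\sum_a\chi_a(\mathbf u)\,\mathbf z^a\in Z(\mathbf u)$ for every $\mathbf u$.
This defines a continuous section of the angle map.
\end{proof}

What is left is to find a sequence of containers, each just large enough to hold one more needle along its wall.

\begin{prop}\label{containers}
Let $\rho:=n^{1/3}+\frac16$.
For any unit vectors $u_1,\dots,u_n$, there are convex polygons
\[
C_1\subset C_2\subset\dots\subset C_n\subset[-\rho,\rho]^2
\]
such that $C_t$ has a side of length at least $1$ with outer normal $u_t$.
\end{prop}

\begin{proof}
Let $\nu_1,\dots,\nu_N$ list, without repetition and in counterclockwise order, the $u_t$ and the four coordinate directions.
We use the notation of Subsection \ref{polygons}.
Let $e^t\in\R^N$ be the standard basis vector indexed by $u_t$, and let $\mathbf 1$ be the vector with all entries $1$.
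By Proposition \ref{support numbers}, we may take $C_t=K(g^t)$ for any solution $g^1,\dots,g^n\in\R^N$ of the system
\[
Lg^t\ge e^t\quad(1\le t\le n),\qquad g^{t+1}-g^t\ge0\quad(1\le t<n),\qquad -g^n\ge-\rho\mathbf 1.
\]

Suppose that there is no solution.
Farkas's lemma states that a finite system $Ax\ge b$ has no solution exactly when there is a $y\ge0$ with $y^TA=0$ and $y^Tb>0$.
Write $\phi^t\ge0$ for the multipliers of the first group of inequalities, and $\mu^1,\dots,\mu^n\ge0$ for those of the remaining ones.
Since $L$ is symmetric, setting $\mu^0=0$ we get
\begin{equation}\label{dual}
L\phi^t+\mu^{t-1}-\mu^t=0\quad(1\le t\le n)\qquad\text{and}\qquad\sum_{t=1}^n\phi^t\cdot e^t>\rho\,\mu^n\cdot\mathbf 1.
\end{equation}

Put $\psi^t:=\phi^1+\dots+\phi^t$ and $\psi^0:=0$.
Summing the equations in (\ref{dual}) gives $L\psi^t=\mu^t\ge0$, so Proposition \ref{support numbers} applies to the polygons $K_t:=K(\psi^t)$.
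Since the $\phi^t$ are non-negative, we have $\{0\}=K_0\subset K_1\subset\dots\subset K_n$.
The number $\mu^n\cdot\mathbf 1$ is the perimeter of $K_n$, and $\phi^t\cdot e^t$ is the difference between the support functions of $K_t$ and $K_{t-1}$ in the direction $u_t$.
As $\frac1{2\pi}<\frac16$, the inequality in (\ref{dual}) contradicts Lemma \ref{nested}.
\end{proof}

The exponent $\frac13$ in the construction comes from the following lemma.

\begin{lem}\label{nested}
Let $\{0\}=K_0\subset K_1\subset\dots\subset K_n$ be convex polygons with support functions $H_0,\dots,H_n$, and let $P$ be the perimeter of $K_n$.
Then
\[
\sum_{t=1}^n\max\,(H_t-H_{t-1})\le\Big(n^{1/3}+\frac1{2\pi}\Big)P.
\]
\end{lem}

\begin{proof}
All integrals are over $\R/2\pi\Z$.
Set $f_t:=H_t-H_{t-1}\ge0$, and write $a_t:=\int f_t$ and $b_t:=\int(f_t')^2$.
Then $\sum_ta_t=\int H_n=P$.

We first bound $\sum_tb_t$.
The polygon $K_n$ contains the origin and has diameter at most $P/2$, so $H_t\le P/2$ for all $t$.
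Pairing $f_t$ with the non-negative measure $H_t+H_t''$ and integrating by parts gives
\[
\int f_t'H_t'\le\int f_tH_t\le\frac P2\,a_t.
\]
Now $2f_t'H_t'=(H_t')^2-(H_{t-1}')^2+(f_t')^2$ almost everywhere.
Integrating and summing over $t$, we obtain
\[
\int(H_n')^2+\sum_{t=1}^nb_t\le P^2.
\]

Next we bound each $\max f_t$.
Two arcs of the circle join a minimum of $f_t$ to a maximum, so by the Cauchy--Schwarz inequality
\[
(\max f_t)^{3/2}-(\min f_t)^{3/2}\le\frac12\int\big|(f_t^{3/2})'\big|=\frac34\int f_t^{1/2}|f_t'|\le(a_tb_t)^{1/2}.
\]
Since $\min f_t\le a_t/2\pi$ and $x\mapsto x^{2/3}$ is subadditive, it follows that $\max f_t\le a_t/2\pi+(a_tb_t)^{1/3}$.
By H\"older's inequality,
\[
\sum_{t=1}^n\max f_t\le\frac P{2\pi}+n^{1/3}\Big(\sum_ta_t\Big)^{1/3}\Big(\sum_tb_t\Big)^{1/3}\le\frac{P}{2\pi}+n^{1/3}P.\qedhere
\]
\end{proof}

\section{A Sharp Bound for Disks}\label{disk section}

In this section the disks have radius $1$ and lie in $D_R$, where $R=1/r$.
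We prove:

\begin{T2}
\disktext
\end{T2}

The lower bound comes from a single graph that contains many trees at every scale.
We state its properties now and construct it afterward.

\begin{prop}\label{universal}
For every $p\ge0$ there is a directed graph $\Gamma$ that spins independently in $D_{2^p}$, together with families $\mathcal T_0,\dots,\mathcal T_p$ of subtrees of $\Gamma$, such that
\begin{enumerate}
\item $\mathcal T_s$ has at least $4^{p-s-8}$ members, each with $2^s$ vertices, and
\item if $s\le s'$, then each member of $\mathcal T_{s'}$ shares a vertex with exactly $2^{s'-s}$ members of $\mathcal T_s$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{disks}]
We begin with the upper bound.
If the restriction of $H^{\m}$ is non-zero, then $\Theta_G\neq0$ on $\Conf_{n,r}$ for some ordered forest $G$ of type $\m$.
Fix $j$, write $m:=m_j$, and apply Proposition \ref{bent} with $\ell=m/2$.
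We obtain a configuration in which each of the $j$ largest components of $G$ has at least $m/2$ centers at distance less than $1$ from the lines $x=a$, where $a\in\ell\Z$.

Centers lie in $D_{R-1}$, so only the lines with $|a|<R$ are involved.
By (\ref{one column}), there are at most $4R/m+1\le5R/m$ of them.
A disk whose center is within $1$ of the line $x=a$ lies in the rectangle $[a-2,a+2]\times[-R,R]$, which has area $8R$.
Comparing areas gives
\[
\pi\cdot\frac{jm}2\le\frac{5R}m\cdot8R,
\]
so $m_j\sqrt j\le\sqrt{80/\pi}\,R<6R$.
This holds for every $j$, and therefore $r<6/\|\m\|_*$.

For the lower bound, write $M:=\|\m\|_*$, and let $p$ be least such that $2^p\ge725M$.
Then $2^p<1500M$ and $4^{p-8}\ge8M^2$.
Put $s_i:=\lceil\log_2m_i\rceil$, so that $m_i\le2^{s_i}<2m_i$ and $p\ge s_1\ge s_2\ge\cdots$.

We choose vertex-disjoint trees $T_i\in\mathcal T_{s_i}$ from Proposition \ref{universal}, in order of increasing $i$.
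Once $T_1,\dots,T_{i-1}$ have been chosen, the number of members of $\mathcal T_{s_i}$ that meet one of them is at most
\[
\sum_{l<i}2^{s_l-s_i}\le2^{-s_i}\sum_{l<i}\frac{2M}{\sqrt l}\le2^{-s_i}\cdot4M\sqrt i<8M^2\,4^{-s_i}\le4^{p-s_i-8},
\]
where we used $\sqrt i\le M/m_i<2M\,2^{-s_i}$.
So some member of $\mathcal T_{s_i}$ is still available.

Delete leaves from $T_i$ until it has $m_i$ vertices, and let $G$ be the union of the resulting trees.
Fixing the directions of all other edges of $\Gamma$ and forgetting all other disks, we see that $G$ spins independently in $D_{2^p}$, and hence in $D_{1500M}$.
This property is unaffected by relabeling vertices or reversing edges.
If we root each tree, direct its edges away from the root, and number its vertices in order of distance from the root, then $G$ becomes an ordered forest of type $\m$.
Since its angle map has a section, $\Theta_G$ restricts to a non-zero class.
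\end{proof}

\begin{proof}[Proof of Corollary \ref{log gap}]
Since $m_j\le\|\m\|_*/\sqrt j$, we have $\|\m\|_2^2\le(1+\ln k)\|\m\|_*^2$.
If $m_1\le\Lambda m_k$, then $\|\m\|_2\le\Lambda m_k\sqrt k\le\Lambda\|\m\|_*$.
Both upper bounds now follow from Theorem \ref{disks}.
For the lower bound, take $m_j=\lceil3\sqrt{k/j}\,\rceil$ for $1\le j\le k$.
Then $\|\m\|_*\le4\sqrt k$ and $\|\m\|_2\ge3\sqrt{k\ln k}$, and Theorem \ref{disks} applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{degree}]
By Proposition \ref{arnold}, $H^j(\Conf_n)$ is the sum of the $H^{\m}$ over the types with $k=n-j$ parts and total $n$.
Each such type satisfies $n\le\sum_{i\le k}\|\m\|_*/\sqrt i\le2\sqrt k\,\|\m\|_*$.
The type whose parts differ by at most $1$ has $\|\m\|_*\le\lceil n/k\rceil\sqrt k\le2n/\sqrt k$.
Apply Theorem \ref{disks}.
\end{proof}

It remains to prove Proposition \ref{universal}.
Two disks orbiting each other inside a disk of twice the radius cover only half of it.
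We fill the other half with smaller disks, which ride along with the rotation and contain orbits of their own.
In this way the same area is used at every scale.

\begin{const}\label{carousel}
Identify $\R^2$ with $\mathbb C$, and let $\mathcal P$ be the packing of the unit disk given by Lemma \ref{packing} below.
A \emph{carousel of level $0$} is a disk of radius $1$.
A \emph{carousel of level $s\ge1$} is a disk $B$ of radius $2^s$ containing a copy of $\mathcal P$ scaled by $2^s$, in which the members of radius less than $1$ are discarded and every other member is itself a carousel of the level given by its radius.
These members are the \emph{children} of $B$.
The two children with centers at offsets $-2^{s-1}$ and $2^{s-1}$ from the center of $B$ are its \emph{halves}, denoted $B'$ and $B''$.

Fix a carousel of level $p$ filling $D_{2^p}$, and consider it together with all of its descendants.
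The vertices of $\Gamma$ are the carousels of level $0$ among them.
We attach a tree $T(B)$ to each carousel $B$ by induction on its level.
At level $0$, the tree is the single vertex $B$.
At a positive level, $T(B)$ is the union of $T(B')$, $T(B'')$, and one new edge $e_B$, directed from a vertex of $T(B')$ to a vertex of $T(B'')$.
The edges of $\Gamma$ are the $e_B$, and $\mathcal T_s$ is the set of trees $T(B)$ with $B$ of level $s$.
\end{const}

\begin{proof}[Proof of Proposition \ref{universal}]
We first show that $\Gamma$ spins independently.
Choose a unit complex number $\tau_B$ for each carousel $B$ of positive level.
Keep the outermost center at the origin, and if $A$ is a child of $B$ with offset $o_A$ in Construction \ref{carousel}, place its center at $c_A:=c_B+\tau_Bo_A$.
The children of $B$ are rotated rigidly about its center, so they remain disjoint and inside $B$.
The carousels of level $0$ therefore form a configuration of disjoint unit disks in $D_{2^p}$.

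Let $B$ have level $s\ge1$, and let $e_B$ run from $v'$ to $v''$.
Then
\[
c_{v''}-c_{v'}=2^s\tau_B+w,\qquad\text{where}\qquad w:=(c_{v''}-c_{B''})-(c_{v'}-c_{B'}).
\]
The vector $w$ depends only on the $\tau_A$ with $A$ of level less than $s$, and $|w|\le2(2^{s-1}-1)<2^s$.
The circle of radius $2^s$ about $w$ thus encloses the origin, and meets each ray from the origin exactly once.
So for each prescribed direction of $e_B$ there is a unique $\tau_B$ that realizes it, and this $\tau_B$ depends continuously on the direction and on $w$.
Solving for the $\tau_B$ from the lowest level upward gives a continuous section of $\alpha_\Gamma$.

Next we count the trees.
By induction, $T(B)$ has $2^s$ vertices if $B$ has level $s$.
Let $N_h$ be the number of carousels of level $s$ in one of level $s+h$; by construction, this does not depend on $s$.
Let $q_i$ be the fraction of the unit disk covered by the members of $\mathcal P$ of radius $2^{-i}$, so that there are $4^iq_i$ such members.
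Writing $u_h:=4^{-h}N_h$, we have $u_0=1$ and, for $h\ge1$,
\[
u_h=\sum_{i=1}^hq_i\,u_{h-i}\ge(1-\delta_h)\min_{i<h}u_i,
\]
where $\delta_h=1-q_1-\dots-q_h$ is as in Lemma \ref{packing}.
Since $1-x\ge4^{-x}$ for $0\le x\le\frac12$, that lemma gives
\[
u_h\ge\prod_{j\ge1}(1-\delta_j)\ge4^{-8}.
\]
Hence $|\mathcal T_s|=N_{p-s}\ge4^{p-s-8}$.

Finally, let $A$ and $B$ have levels $s\le s'$.
The vertices of $T(B)$ are the carousels of level $0$ reached from $B$ by repeatedly passing to a half.
If one of them lies in $T(A)$, then $A$ is its ancestor of level $s$, so $A$ is reached from $B$ by passing to a half $s'-s$ times.
There are exactly $2^{s'-s}$ such $A$, and each has $T(A)\subset T(B)$.
\end{proof}

We finish with the packing, which must waste only a summable amount of area over all scales.

\begin{lem}\label{packing}
There is a family $\mathcal P$ of disjoint open disks in $D^2$, each of radius $2^{-j}$ for some $j\ge1$, that contains the two disks of radius $\frac12$ centered at $\pm\frac12$ and has the following property.
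If $\delta_j$ is the fraction of $D^2$ not covered by the members of radius at least $2^{-j}$, then $\delta_j\le\frac12$ for all $j\ge1$, and $\sum_{j\ge1}\delta_j\le8$.
\end{lem}

\begin{proof}
Start with the two disks of radius $\frac12$, which already give $\delta_j\le\frac12$.
For $j=1,2,\dots$ in turn, add disks of radius $2^{-j}$ until no more fit.
After stage $j$, every uncovered point lies within $2^{-j}$ of the unit circle or of a chosen disk, since otherwise it could be the center of another disk.

The points within $2^{-j}$ of the unit circle make up a fraction at most $2^{1-j}$ of $D^2$.
If $i\le j$, the collar of width $2^{-j}$ around a disk of radius $2^{-i}$ has at most $3\cdot2^{i-j}$ times the area of that disk.
Writing $q_i$ for the fraction of $D^2$ covered by the disks of radius $2^{-i}$, we get
\[
\delta_j\le2^{1-j}+3\sum_{i=1}^j2^{i-j}q_i.
\]
Summing over $j$ and using $\sum_iq_i\le1$ gives $\sum_j\delta_j\le2+6=8$.
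\end{proof}

\end{document}
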